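\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathscr{T}_1}
\newcommand{\e}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Wigner-Fokker-Planck with singular potentials]{The Wigner-Fokker-Planck equation with singular potentials: Exponential relaxation and critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

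\begin{abstract}
We study the linear Wigner-Fokker-Planck equation in a harmonic trap with a perturbation that need be neither small nor smooth. If the perturbation multiplies $H^\alpha$ into $H^{-\alpha}$ for some $\alpha<1$, there is exactly one steady state, and solutions approach it exponentially fast in a weighted trace norm. This covers bounded measurable potentials, many-body Coulomb interactions and delta barriers. The condition $\alpha<1$ is sharp. In a family of lacunary potentials with $\alpha=1$ it is also necessary for exponential convergence, and some members of the family have no steady state at all.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the \emph{Wigner-Fokker-Planck equation} (WFP)
\begin{equation}\label{wfp}
\partial_t w+\xi\cdot\nabla_xw+\Theta[V]w=\Delta_\xi w+2\diver_\xi(\xi w)+\Delta_xw,\qquad x,\xi\in\R^d,\ t>0 .
\end{equation}
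The unknown is the Wigner transform
\[
w(t,x,\xi)=(2\pi)^{-d}\int_{\R^d}\rho\Big(t,x+\frac\eta2,x-\frac\eta2\Big)\E^{-\I\xi\cdot\eta}\,\D\eta
\]
of a density operator $\rho(t)$ on $L^2(\R^d)$. The potential enters through
\[
\Theta[V]w=-\I\,\mathcal F^{-1}_{\eta\to\xi}\Big(\big(V(x+\tfrac\eta2)-V(x-\tfrac\eta2)\big)\mathcal F_{\xi\to\eta}w\Big),
\]
which is the Wigner transform of $\I[V,\rho]$. The equation describes a quantum particle in contact with a heat bath. It has Lindblad form, so it preserves positivity and trace \cite{ArSp}.

For quadratic $V$ the steady state is an explicit Gaussian and attracts solutions exponentially fast \cite{SCDM}. Arnold, Gamba, Gualdani, Mischler, Mouhot and Sparber \cite{AGGMMS} treated $V=\frac12|x|^2+\lambda V_0$. They proved existence, uniqueness and exponential stability of the steady state in an $L^2$--space with a polynomial weight of order $m$. Their theorem requires that $|\lambda|$ be small and that $V_0$ have $m$ bounded derivatives, with $m$ at least a certain multiple of $d$. In trace norm they obtained convergence without a rate. Arnold, Fagnola and Neumann \cite{AFN} allowed large, twice differentiable perturbations with sublinear derivative, and proved convergence without a rate. Neither result applies to a potential step, to a delta barrier, or to the Coulomb potential.

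Our goal is to find out how much regularity relaxation really requires. We first prove exponential convergence in trace norm for every perturbation, of any size, that is form bounded with respect to $(1-\Delta)^\alpha$ for some $\alpha<1$. One might then expect the same for every perturbation that is infinitesimally form bounded with respect to $-\Delta$, since the Hamiltonian is then self-adjoint and bounded below, with discrete spectrum. We show that this is false: there may be no steady state at all.

The difficulty is that the diffusion in $x$ puts the term $\Delta V$ into the energy balance. For rough $V$ the quadratic Lyapunov operators of \cite{AFN} are therefore of no use. We turn the same diffusion to our advantage. It breaks any state into wave packets of bounded width in phase space, and a singular potential can be estimated on each packet, uniformly in its center (Proposition \ref{smooth}). This gives a bound on a fractional moment. It also shows that the potential has little effect in a short time, whatever path the noise takes, which yields a quantitative overlap between any two solutions.

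Several of our tools come from elsewhere. Moment and overlap bounds are combined as in the proof of Harris' theorem by Hairer and Mattingly \cite{HM}, see also \cite{CM}; a global Doeblin condition for quantum semigroups is studied in \cite{KN}. Smoothing by Gaussian quantum semigroups is the topic of \cite{DPR,FG}, and the representation of phase space diffusion by white noise can be found in \cite{FLM}. Our counterexample is modeled on the logarithmic moment criterion for Ornstein-Uhlenbeck processes with jumps \cite{SY}.

Section \ref{sset} states the results. Section \ref{sfree} contains the smoothing estimate for the harmonic trap, and Section \ref{spert} constructs the perturbed dynamics. The moment and overlap bounds are proved in Section \ref{smom}, and the theorems in Section \ref{sproof}. Appendix \ref{app} contains the Fourier estimates for lacunary potentials.

\section{Setting of the problem and main results}\label{sset}

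\subsection{Basic definitions}
Let $\T$ be the trace class on $L^2(\R^d)$, with norm $\|\cdot\|_1$. A \emph{state} is a positive element of trace one, and a \emph{channel} is a completely positive, trace preserving map on $\T$. We write $\jp{y}=(1+|y|^2)^{1/2}$. With the position and momentum operators $Z=(q,p)$ we set
\[
\Lambda=(1+|q|^2+|p|^2)^{1/2},\qquad \|\sigma\|_{1,s}=\|\Lambda^{s/2}\sigma\Lambda^{s/2}\|_1 .
\]
For a state $\rho$, this norm is the moment $m_s(\rho)=\tr(\Lambda^s\rho)$.

For $V=\frac12|x|^2+V_0$ and $z=(x,\xi)$, equation \eqref{wfp} reads
\begin{equation}\label{eq}
\partial_tw=Lw-\Theta[V_0]w,\qquad Lw=\Delta_zw-\diver_z(Mz\,w),\qquad M=\begin{pmatrix}0&1\\-1&-2\end{pmatrix}.
\end{equation}
The operator $L$ generates a semigroup of channels $U_t$, whose Gaussian steady state we denote by $\rho_\mu$ and its Wigner function by $\mu$. If $V_0$ is bounded, then $-\I[V_0,\cdot]$ is a bounded perturbation on $\T$, and \eqref{eq} defines a $C_0$-semigroup of channels $T_t$. A \emph{steady state} is a state fixed by all $T_t$.

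\begin{definition}
For $\alpha\ge0$, let $\M^\alpha$ be the space of real tempered distributions $V_0$ on $\R^d$ with
\[
\|V_0\|_{\M^\alpha}:=\|\jp p^{-\alpha}V_0\jp p^{-\alpha}\|<\infty .
\]
\end{definition}

Thus $\M^0=L^\infty$, and $\M^1$ consists of the potentials that are form bounded with respect to $-\Delta$, cf.\ \cite{MV}. By the Sobolev, Kato and trace inequalities, $\bigcup_{\alpha<1}\M^\alpha$ contains:
\begin{itemize}
\item $L^r+L^\infty$, for $r>d/2$ and $r\ge1$;
\item many-body Coulomb potentials with charges of either sign ($\alpha=\frac12$);
\item finite measures on $\R$, and delta potentials on compact smooth hypersurfaces ($\alpha>\frac12$).
\end{itemize}

As in \cite{AGGMMS}, $\h_m$ is the space of functions with $\jp z^mw\in L^2(\R^{2d})$; their norm is equivalent to $\|\jp z^mw\|_{L^2}$. For $m>d$, we let $\h_m^\perp$ be the subspace of functions with integral zero.

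\subsection{Main results}

\begin{theorem}\label{th1}
Let $0\le\alpha<1$ and $0<s<1-\alpha$, and let $V_0\in\M^\alpha$ with $\|V_0\|_{\M^\alpha}\le K$, where $K$ is arbitrary.
\begin{itemize}
\item[(i)] There is a $C_0$-semigroup of channels $T_t$ with the following property. If bounded potentials converge to $V_0$ in some $\M^\beta$, $\beta<1$, as the mollifications of $V_0$ do, then their semigroups converge to $T_t$ in operator norm for each $t>0$. The Wigner transform of $T_t\rho$ solves \eqref{eq} in the sense of distributions.
\item[(ii)] There is exactly one steady state $\rho_\infty$. It satisfies $m_s(\rho_\infty)<\infty$, and $\|T_t\rho-\rho_\infty\|_1\to0$ as $t\to\infty$ for every state $\rho$.
\item[(iii)] There are $C,N$, depending only on $d,\alpha,s$, such that with $\kappa=\exp(-C(1+K)^N)$
\[
\|T_t\rho-\rho_\infty\|_{1,s}\le\kappa^{-1}\E^{-\kappa t}\,\|\rho-\rho_\infty\|_{1,s}
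\]
for all $t\ge0$ and all states with $m_s(\rho)<\infty$.
\item[(iv)] If also $\|V_0'\|_{\M^\alpha}\le K$ and $\e=\|V_0-V_0'\|_{\M^\alpha}$, the two steady states satisfy $\|\rho_\infty-\rho_\infty'\|_1\le C_K\,\e\log(2+1/\e)$.
\end{itemize}
\end{theorem}

For smooth perturbations we recover the conclusions of \cite[Theorem 1]{AGGMMS}, with other constants, for every coupling and every integer $m>d$. This is the whole range in which $\h_m\subset L^1$, so that the mass is defined.

\begin{theorem}\label{th2}
Let $m>d$ be an integer, $V_0\in C_b^m(\R^d)$ and $\lambda\in\R$. Then $Lw=\lambda\Theta[V_0]w$ has exactly one solution $w_\infty\in\h_m$ of mass one. It lies in $H^m(\R^{2d})$, it is the Wigner function of a state $\rho_\infty$, and $\lambda\mapsto w_\infty\in\h_m$ is real analytic on $\R$. There are $C,\kappa>0$ such that the mild solution for the perturbation $\lambda V_0$, with initial datum $w_0\in\h_m$ of mass one, satisfies
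\[
\|w(t)-w_\infty\|_{\h_m}\le C\E^{-\kappa t}\|w_0-w_\infty\|_{\h_m},\qquad t\ge0 .
\]
For $t\ge1$ the same bound holds for $\|\rho(t)-\rho_\infty\|_1$.
\end{theorem}

The last theorem concerns the endpoint $\alpha=1$. Consider
\begin{equation}\label{lac}
V_0(x)=\sum_{n\ge1}a_nk_n\cos(k_nx_1),\qquad k_n=4^n,\quad a_n\in\R,\quad\sum_n|a_n|<\infty .
\end{equation}
This is the derivative $\partial_1F$ of a continuous periodic function. Hence $|\jp{\psi,V_0\psi}|\le2\|F\|_\infty\|\psi\|\|\nabla\psi\|$, so $V_0$ lies in $\M^1$ and has relative form bound zero.

\begin{theorem}\label{th3}
Let $V_0$ be given by \eqref{lac}.
\begin{itemize}
\item[(i)] The semigroups of the partial sums converge strongly to a $C_0$-semigroup of channels $T_t$.
\item[(ii)] A steady state exists if and only if $\sum_nna_n^2<\infty$.
\item[(iii)] The following are equivalent: {\rm(a)} $V_0\in\M^\alpha$ for some $\alpha<1$; {\rm(b)} $a_n$ decays exponentially; {\rm(c)} $T_t\rho_\mu$ converges exponentially fast in $\T$ as $t\to\infty$.
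\end{itemize}
\end{theorem}

\begin{remark}
Take $a_n=\lambda j^{-2}$ for $n=2^j$, $j\ge1$, and $a_n=0$ otherwise. Then there is no steady state for any $\lambda\ne0$, however small. For $a_n=\lambda n^{-2}$ there is a steady state, but exponential convergence fails. Heuristically, the $n$-th mode transfers momentum $\pm k_n$ at a rate of order $a_n^2$, and friction needs a time of order $n$ to remove it.
\end{remark}

\begin{remark}
We do not claim that the dependence of $\kappa$ on $K$ is optimal. The spaces $\M^\alpha$ are translation invariant, so perturbations that grow at infinity, such as those of \cite{AFN}, are in general not covered.
\end{remark}

From now on we write $V$ for the perturbation $V_0$. We fix $\beta$ with $\alpha+s<\beta<1$. In Sections \ref{sfree}--\ref{smom}, the constants $c,C,N$ depend only on $d,\alpha,\beta,s$.

\section{Basic properties of the unperturbed semigroup}\label{sfree}

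\subsection{Functional framework}
For $z=(y,v)$ and $\zeta=(k,\eta)$ in $\R^{2d}$, let
\[
W_z=\E^{\I(v\cdot q-y\cdot p)},\qquad\tau_z\rho=W_z\rho W_z^*,\qquad E_\zeta=\E^{\I\zeta\cdot Z},\qquad\varphi_\rho(\zeta)=\tr(\rho E_\zeta).
\]
The map $\tau_z$ translates the Wigner function by $z$. The characteristic function $\varphi_\rho$ is the Fourier transform of the Wigner function, and it determines $\rho$. Put
\[
\zeta_t=\E^{tM^\top}\zeta,\qquad Q_t(\zeta)=\int_0^t|\zeta_u|^2\,\D u .
\]
The matrix $M$ has the single eigenvalue $-1$, and $-4\le M+M^\top\le0$. Hence
\begin{equation}\label{flow}
\E^{-2t}|\zeta|\le|\zeta_t|\le\min\{1,C\E^{-t/2}\}|\zeta|,\qquad Q_t(\zeta)\ge t|\zeta_t|^2 .
\end{equation}
Let $U_t^\theta$ be the semigroup obtained by replacing $\Delta_z$ with $\theta\Delta_z$ in $L$, so that $U_t=U_t^1$. It satisfies
\begin{equation}\label{free}
(U_t^\theta)^*E_\zeta=\E^{-\theta Q_t(\zeta)}E_{\zeta_t},\qquad U_t^\theta\tau_z=\tau_{\E^{tM}z}U_t^\theta .
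\end{equation}
The Lindblad condition for $U^\theta_t$ is $\theta^2\ge\frac14$, so $U_t^\theta$ is a channel for $\theta\ge\frac12$, cf.\ \cite{ArSp,Ho}. We also use the averaging maps
\[
\Gamma_tB=\int\gamma_t(z)\,W_zBW_z^*\,\D z,\qquad\gamma_t(z)=(4\pi t)^{-d}\E^{-|z|^2/4t},
\]
for which $\Gamma_tE_\zeta=\E^{-t|\zeta|^2}E_\zeta$.

Let $\Lambda_z=W_z\Lambda W_z^*=(1+|Z-z|^2)^{1/2}$. For a bounded operator $B$ define
\begin{align*}
|B|_-&=\sup_z\|\Lambda_z^{-\beta}B\Lambda_z^{-\beta}\|,\\
|B|_+&=\|B\|+\sup_z\|\Lambda_z^{\beta}B\Lambda_z^{-\beta}\|+\sup_z\|\Lambda_z^{\beta}B^*\Lambda_z^{-\beta}\|\in[0,\infty].
\end{align*}
Both are invariant under translations and adjoints, and $|B|_-\le\|B\|\le|B|_+$.

We shall use Heinz' interpolation inequality. If $X,Y$ are positive self-adjoint operators, $\|J\|\le c_0$ and $\|YJ\psi\|\le c_1\|X\psi\|$, then $\|Y^\beta J\psi\|\le c_0^{1-\beta}c_1^\beta\|X^\beta\psi\|$. For instance, it gives $\|\jp{p-v}^\beta\Lambda_z^{-\beta}\|\le1$. Since a potential commutes with $\E^{\I v\cdot q}$, it follows that $|V|_-\le\|V\|_{\M^\beta}$. Inserting $\Lambda_z^{-\beta}\Lambda_z^\beta$ between the factors, we get
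\begin{equation}\label{prod}
|VB|_-+|BV|_-\le2\|V\|_{\M^\beta}|B|_+ .
\end{equation}

\subsection{Smoothing properties}

\begin{lemma}\label{heat}
For $0<t\le1$ we have $|\Gamma_tB|_+\le Ct^{-\beta}|B|_-$.
\end{lemma}

\begin{proof}
Let $|B|_-=1$, $B_t=\Gamma_tB$ and $h=t^{-1/2}$.

\emph{Step 1: $\|B_t\|\le Ch^{2\beta}$.} Let $g(v)$ be the multiple of $\E^{-2t|v|^2}$ with $\int g^2=1$. Then $\int g(p-v)g(p'-v)\,\D v=\E^{-t|p-p'|^2}$. In the momentum representation this shows that averaging over position translations is the map $B\mapsto\int g(p-v)Bg(p-v)\,\D v$. The same holds with $q$ and $p$ exchanged. Hence
\[
B_t=\int G_z^*BG_z\,\D z,\qquad G_z=g(p-v)g(q-y),\qquad\int\|G_z\psi\|^2\,\D z=\|\psi\|^2 .
\]
We have $\int|v|^2g^2=C/t$, $\int|\nabla g|^2=Ct$ and $[q,g(p-v)]=\I\nabla g(p-v)$. Therefore $\int\|\Lambda_zG_z\psi\|^2\D z\le Ch^2\|\psi\|^2$, and H\"older's inequality gives
\[
\int\|\Lambda_z^\beta G_z\psi\|^2\,\D z\le Ch^{2\beta}\|\psi\|^2 .
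\]
Since $|\jp{\chi,B_t\psi}|\le\int\|\Lambda_z^\beta G_z\chi\|\,\|\Lambda_z^\beta G_z\psi\|\,\D z$, the claim follows.

\emph{Step 2: commutators.} A commutator of $B_t$ with a component of $Z$ amounts to a derivative of $\gamma_t$. Let $B_t^{(j)}$ be any $j$-fold commutator, $j=0,1,2$. Using $\Gamma_t=\Gamma_{t/2}\Gamma_{t/2}$ for the first bound, and translation invariance for the second, we find
\begin{equation}\label{comm}
\|B_t^{(j)}\|\le Ch^{j+2\beta},\qquad|B_t^{(j)}|_-\le Ch^j .
\end{equation}
It remains to prove $\|\Lambda^\beta B_t\psi\|\le Ch^{2\beta}\|\Lambda^\beta\psi\|$, because this can then be applied to all translates of $B$ and $B^*$. We treat the spectral subspaces $\{\Lambda>h\}$ and $\{\Lambda\le h\}$ separately.

\emph{Step 3: high energies.} Let $X=(h^2+\Lambda^2)^{1/2}$. The first bound in \eqref{comm} gives $\|XB_t\psi\|\le Ch^{2\beta}\|X\psi\|$. By interpolation, $\|X^\beta B_t\psi\|\le Ch^{2\beta}\|X^\beta\psi\|$. This is the desired bound if $\psi=1_{\{\Lambda>h\}}\psi$.

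\emph{Step 4: low energies.} Let $\psi=1_{\{\Lambda\le h\}}\psi$. We write
\[
\Lambda^2B_t\psi=B_t\Lambda^2\psi+\sum_j\big(2[Z_j,B_t]Z_j\psi+[Z_j,[Z_j,B_t]]\psi\big).
\]
The second bound in \eqref{comm} and $\|\Lambda^\beta Z_j\psi\|\le C\|\Lambda^{\beta+1}\psi\|$ yield
\[
\|\Lambda^{2-\beta}B_t\psi\|\le Ch^2\|\Lambda^\beta\psi\|,\qquad\|\Lambda^{-\beta}B_t\psi\|\le C\|\Lambda^\beta\psi\| .
\]
As $\beta=\beta(2-\beta)+(1-\beta)(-\beta)$, H\"older's inequality concludes the proof.
\end{proof}

\begin{proposition}\label{smooth}
For $\theta\in\{\frac34,1\}$ and $0<t\le1$,
\[
|(U_t^\theta)^*B|_-\le C|B|_-,\qquad|(U_t^\theta)^*B|_+\le Ct^{-\beta}|B|_- .
\]
\end{proposition}

\begin{proof}
By \eqref{flow}, the quadratic form $(\theta-\frac12)Q_t(\zeta)-\frac t4|\zeta_t|^2$ is nonnegative. Let $R_t$ be the channel $U_t^{1/2}$ followed by the Gaussian average of translations that this form defines. By \eqref{free}, $(U_t^\theta)^*=\Gamma_{t/4}R_t^*$. In view of Lemma \ref{heat} it suffices to show $|R_t^*B|_-\le C|B|_-$.

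Write $R_t^*B=J^*(B\otimes1)J$ with a Stinespring isometry $J$. On Wigner functions, $R_t$ is transport by $\E^{tM}$ followed by convolution with a Gaussian of bounded covariance. So with $z'=\E^{tM}z$,
\[
\|(\Lambda_{z'}\otimes1)J\psi\|^2=\tr\big(\Lambda_{z'}^2R_t(|\psi\rangle\langle\psi|)\big)\le C\|\Lambda_z\psi\|^2 .
\]
Interpolation gives $\|(\Lambda_{z'}^\beta\otimes1)J\Lambda_z^{-\beta}\|\le C$, and the claim follows.
\end{proof}

\section{Study of the perturbed problem}\label{spert}

We begin with bounded potentials and prove estimates that do not involve their sup-norm. Let $\theta\in\{\frac34,1\}$, and let $t\mapsto V(t)\in L^\infty$ be continuous with $\|V(t)\|_{\M^\beta}\le K$. Let $T(t,u)$ be the propagator obtained by adding $-\I[V(t),\cdot]$ to the generator of $U^\theta_t$. It consists of channels, by Trotter's formula.

\begin{lemma}\label{apriori}
There is $t_0=c(1+K)^{-1/(1-\beta)}\le1$ such that
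\begin{equation}\label{reg}
|T(t,u)^*B|_+\le C(t-u)^{-\beta}|B|_-,\qquad0<t-u\le t_0 .
\end{equation}
Moreover, for every state $\rho$ and $t\le t_0$,
\begin{equation}\label{short}
\|T(t,0)\rho-U_t^\theta\rho\|_1\le CKt^{1-\beta}m_{2\beta}(\rho).
\end{equation}
\end{lemma}

\begin{proof}
Duhamel's formula reads, as a weak integral,
\[
T(t,u)^*B=(U^\theta_{t-u})^*B+\int_u^t(U^\theta_{v-u})^*\big(\I[V(v),T(t,v)^*B]\big)\,\D v .
\]
Fix $t$, and let $Y$ be the supremum of $(t-u)^\beta|T(t,u)^*B|_+$ over $0<t-u\le t_0$. It is finite by Proposition \ref{smooth}, because the commutator is a bounded operator. Now use \eqref{prod} and $\int_u^t(v-u)^{-\beta}(t-v)^{-\beta}\D v=C(t-u)^{1-2\beta}$. This gives $Y\le C|B|_-+CKt_0^{1-\beta}Y$, and \eqref{reg} follows if $c$ is small. The same formula then gives
\[
|T(t,0)^*B-(U^\theta_t)^*B|_-\le CKt^{1-\beta}\|B\| .
\]
Since $|\tr(\rho X)|\le|X|_-\,m_{2\beta}(\rho)$, we obtain \eqref{short}.
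\end{proof}

Now let $\theta=1$ and let $V$ be independent of time. Put $\varpi(t)=\min\{t,t_0\}^{-\beta}$. As $T_t^*$ is a contraction in the operator norm, \eqref{reg} and the semigroup law give
\begin{equation}\label{global}
\|T_t^*B\|\le C\varpi(t)|B|_-,\qquad|T_t^*B|_+\le C\varpi(t)\|B\|,\qquad t>0 .
\end{equation}
For a second such potential $V'$, the difference $T_t^*B-T_t'^*B$ is the integral of $T_u^*(\I[V-V',T_{t-u}'^*B])$ over $0<u<t$. Hence
\begin{equation}\label{diff}
\|T_t-T_t'\|_{\T\to\T}\le C\|V-V'\|_{\M^\beta}\int_0^t\varpi(u)\varpi(t-u)\,\D u .
\end{equation}

\begin{proposition}\label{exist}
Assertion {\rm(i)} of Theorem \ref{th1} holds, and \eqref{diff} extends to potentials in $\M^\alpha$.
\end{proposition}

\begin{proof}
We have $V-V(\cdot+\eta)=(1-\E^{\I\eta\cdot p})V+\E^{\I\eta\cdot p}V(1-\E^{-\I\eta\cdot p})$ and $|1-\E^{\I\eta\cdot p}|\le2|\eta|^{\beta-\alpha}\jp p^{\beta-\alpha}$. Therefore
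\begin{equation}\label{transl}
\|V-V(\cdot+\eta)\|_{\M^\beta}\le4|\eta|^{\beta-\alpha}\|V\|_{\M^\alpha}.
\end{equation}
Let $V_n$ be the convolution of $V$ with a Gaussian of width $1/n$. A Gaussian and its derivatives are products of two Schwartz functions, so $V_n$ is bounded and Lipschitz. Also $\|V_n\|_{\M^\alpha}\le K$, and $V_n\to V$ in $\M^\beta$ by \eqref{transl}.

By \eqref{diff}, the semigroups of $V_n$ converge in norm for each $t>0$. The limit does not depend on the approximating sequence, since $\beta$ may be taken as close to $1$ as we like. It is a semigroup of channels. It inherits \eqref{short} and is therefore strongly continuous.

To pass to the limit in the equation, take Schwartz functions $\psi,\chi$. Peetre's inequalities $\|\Lambda_z^{-\beta}\Lambda^{\pm\beta}\|\le C\jp z^{\pm\beta}$ show that $B=|\psi\rangle\langle\chi|$ satisfies $|B|_-\le C\|\Lambda^\beta\psi\|\|\Lambda^{-\beta}\chi\|$. By \eqref{global}, the approximate solutions with initial state $\rho$ thus obey
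\[
\|\Lambda^\beta\rho_n(t)\psi\|\le C\varpi(t)\|\Lambda^\beta\psi\| .
\]
Hence $\rho_n(t)\psi\rightharpoonup\rho(t)\psi$ in $H^\beta$, while $V_n\chi\to V\chi$ in $H^{-\beta}$. As $\varpi$ is locally integrable, $V_n\rho_n\to V\rho$ as distributions in $t$ and the kernel variables. The same is true of the adjoints.
\end{proof}

\section{Moment and overlap estimates}\label{smom}

In this section $\|V\|_{\M^\alpha}\le K$. Both estimates below are stable under the approximation of Proposition \ref{exist}, since $m_s$ is lower semicontinuous. In the proofs we may therefore assume that $V$ is bounded and Lipschitz.

\begin{proposition}\label{lyap}
With $R_0=C(1+K)^{1/(1-\beta)}\ge1$, every state satisfies
\[
m_s(T_t\rho)\le C\E^{-st/2}m_s(\rho)+R_0,\qquad t\ge0 .
\]
\end{proposition}

\begin{proof}
Let $|\zeta|\le1$. Then $|E_\zeta|_+\le C$ and $[V,E_\zeta]=(V-V(\cdot+\eta))E_\zeta$. So \eqref{prod} and \eqref{transl} give $|[V,E_\zeta]|_-\le CK|\zeta|^{\beta-\alpha}$. By Duhamel's formula, \eqref{global} and \eqref{flow},
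\[
\|T_t^*E_\zeta-U_t^*E_\zeta\|\le CK\int_0^t\varpi(t-u)|\zeta_u|^{\beta-\alpha}\,\D u\le CKt_0^{-\beta}|\zeta|^{\beta-\alpha}.
\]
Together with \eqref{free} and $Q_t(\zeta)\le C|\zeta|^2$, this yields
\begin{equation}\label{char}
1-\re\varphi_{T_t\rho}(\zeta)\le1-\re\varphi_\rho(\zeta_t)+C(1+Kt_0^{-\beta})|\zeta|^{\beta-\alpha}.
\end{equation}
By the spectral theorem, for any $\ell\in\R^{2d}$,
\[
\tr(|\ell\cdot Z|^s\rho)=c_s\int_\R\big(1-\re\varphi_\rho(r\ell)\big)\frac{\D r}{|r|^{1+s}} .
\]
Let $\ell$ be a unit vector. We use \eqref{char} for $|r|\le1$, recalling that $s<\beta-\alpha$, and the trivial bound for $|r|>1$. This gives
\[
\tr(|\ell\cdot Z|^sT_t\rho)\le\tr(|\ell_t\cdot Z|^s\rho)+C(1+Kt_0^{-\beta}).
\]
By operator monotonicity, $|\ell_t\cdot Z|^s\le|\ell_t|^s\Lambda^s$. Finally, $\Lambda^s\le C(1+\sum_j|Z_j|^s)$ as forms, by the standard description of the Shubin-Sobolev spaces (see \cite{BCG}, e.g.). Summing over the coordinate vectors $\ell$ proves the claim.
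\end{proof}

\begin{proposition}\label{overlap}
Let $R\ge1$ and $c_0=\exp(-C((1+K)R)^N)$. Any two states with $m_s(\rho_i)\le R$ satisfy
\[
\|T_1\rho_1-T_1\rho_2\|_1\le2-c_0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: extracting a classical noise.} Let $\mathfrak b$ be a Brownian motion in $\R^{2d}$, and let $X_t=2^{-1/2}\int_0^t\E^{(t-u)M}\D\mathfrak b_u$. Then $\mathbb E\,\E^{\I\zeta\cdot X_t}=\E^{-Q_t(\zeta)/4}$. Writing $U'_t=U_t^{3/4}$, we thus have $U_t=\mathbb E\,\tau_{X_t}U_t'$. Let $T^X(t,u)$ be the propagator with $\theta=\frac34$ and potential $V(\cdot+X^x_t)$, where $X^x$ is the position component of $X$. We claim that
\begin{equation}\label{repr}
T_t\rho=\mathbb E\,\sigma(t),\qquad\sigma(t):=\tau_{X_t}T^X(t,0)\rho .
\end{equation}
Indeed, by Duhamel's formula and \eqref{free},
\[
\sigma(t)=\tau_{X_t}U_t'\rho+\int_0^t\tau_{X_t-\E^{(t-u)M}X_u}\,U'_{t-u}\big(-\I[V,\sigma(u)]\big)\,\D u .
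\]
The increment $X_t-\E^{(t-u)M}X_u$ is independent of $\sigma(u)$ and has the law of $X_{t-u}$. So $\mathbb E\sigma$ solves the integral equation for $T_t\rho$, whose solution is unique.

\emph{Step 2: an estimate for every path.} Let $\e=\frac1{10}$ and $m_s(\rho)\le R$. Put $\Pi=1_{\{\Lambda\le r\}}$ and $\tilde\rho=\Pi\rho\Pi/\tr(\Pi\rho)$. Since $\tr((1-\Pi)\rho)\le Rr^{-s}$, we have $\|\rho-\tilde\rho\|_1\le\e$ for $r=(CR)^{1/s}$. Choose
\[
\delta=c\big((1+K)r^{2\beta}\big)^{-1/(1-\beta)}\le t_0,\qquad\rho'=U'_\delta\tilde\rho .
\]
The norm of $\M^\beta$ is translation invariant. Hence \eqref{short} gives, for \emph{every} path $X$,
\begin{equation}\label{path}
\|T^X(\delta,0)\rho-\rho'\|_1\le2\e .
\end{equation}
Also, $m_2(\rho')\le Cr^2$.

\emph{Step 3: a wide average forgets the state.} Let $\pi_0$ be the projection on the ground state of $\Lambda$, and let $H(z)=(2\pi)^{-d}\tr(\rho'\tau_z\pi_0)$ be the Husimi density of $\rho'$. Its Fourier transform is $\varphi_{\rho'}(\zeta)\E^{-|\zeta|^2/4}$, so $\int|z|H\le Cr$. Comparing characteristic functions, we see that for $n\ge1$
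\[
\Gamma_n\rho'=\int(H*\gamma_{n-1/2})(z)\,\tau_z\pi_0\,\D z .
\]
The state $\rho_*=\Gamma_{n-1/2}\pi_0$ does not depend on $\rho$. For $n=Cr^2$ with $C$ large,
\[
\|\Gamma_n\rho'-\rho_*\|_1\le\|\nabla\gamma_{n-1/2}\|_{L^1}\int|z|H\,\D z\le\e .
\]

\emph{Step 4: reweighting the endpoint.} Let $h$ be the restriction of $\gamma_n$ to a ball of radius $C\sqrt n$ with $\int h\ge1-\e$. The density $g$ of $X_\delta$ satisfies $g(z)\ge c\E^{-C|z|^2/\delta}$. Thus $c_0h\le g$ with $c_0=\E^{-Cn/\delta}$, and $n/\delta$ is bounded by a polynomial in $K$ and $R$. Define
\[
\sigma_\rho=\mathbb E\Big[\frac{h(X_\delta)}{g(X_\delta)}\,\sigma(\delta)\Big].
\]
By \eqref{repr} we have $0\le c_0\sigma_\rho\le T_\delta\rho$, and $\tr\sigma_\rho\ge1-\e$. By \eqref{path}, $\sigma_\rho$ is within $2\e$ of $\int h(z)\tau_z\rho'\,\D z$, so that $\|\sigma_\rho-\rho_*\|_1\le4\e$. Consequently
\[
\|T_\delta\rho_1-T_\delta\rho_2\|_1\le\sum_{i=1}^2\tr(T_\delta\rho_i-c_0\sigma_{\rho_i})+c_0\|\sigma_{\rho_1}-\sigma_{\rho_2}\|_1\le2-2c_0(1-\e)+8\e c_0 .
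\]
The right side equals $2-c_0$, and $T_{1-\delta}$ is a contraction.
\end{proof}

\section{Proof of the main theorems}\label{sproof}

\begin{proof}[Proof of Theorem \ref{th1}]
Assertion (i) is Proposition \ref{exist}. For (ii) and (iii) we follow \cite{HM}, with a modification because operators do not commute with the weight.

By Proposition \ref{lyap} there is $t_*\ge1$, independent of $K$, such that $\Phi=T_{t_*}$ satisfies $m_s(\Phi\rho)\le\frac14m_s(\rho)+R_0$. Take $c_0\le1$ from Proposition \ref{overlap} with $R=8R_0$, and set
\[
b=\frac{c_0^2}{1000R_0},\qquad\Omega=1+b\Lambda^s,\qquad\|\sigma\|_\Omega=\|\Omega^{1/2}\sigma\Omega^{1/2}\|_1 .
\]
Then $b\|\sigma\|_{1,s}\le\|\sigma\|_\Omega\le2\|\sigma\|_{1,s}$. We claim that
\begin{equation}\label{contr}
\|\Phi\sigma\|_\Omega\le\Big(1-\frac{c_0^2}{1000}\Big)\|\sigma\|_\Omega\qquad\text{if }\sigma=\sigma^*,\ \tr\sigma=0 .
\end{equation}
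Split $\Omega^{1/2}\sigma\Omega^{1/2}$ into its positive and negative parts and conjugate by $\Omega^{-1/2}$. After normalization, this gives $\sigma=\rho_1-\rho_2$ with two states and
\[
\|\sigma\|_\Omega=2+bm,\qquad m=m_s(\rho_1)+m_s(\rho_2).
\]

If $m\ge8R_0$, then $\|\Phi\sigma\|_\Omega\le2+\frac12bm\le(1-bR_0)(2+bm)$, which is \eqref{contr}.

If $m<8R_0$, write $\Omega^{1/2}=1+Y$, so that $0\le Y^2\le b\Lambda^s$. Then $\tr(Y^2\Phi\rho_i)\le3bR_0$, and by Cauchy-Schwarz $\|Y\Phi\rho_i\|_1\le(3bR_0)^{1/2}$. With Proposition \ref{overlap},
\[
\|\Phi\sigma\|_\Omega\le2-c_0+4(3bR_0)^{1/2}+6bR_0\le2-\tfrac12c_0 .
\]
Since $\|\sigma\|_\Omega\ge2$, we again obtain \eqref{contr}.

The states with finite $m_s$ form a complete metric space for $\|\cdot\|_\Omega$, so $\Phi$ has a unique fixed point $\rho_\infty$ among them. As $T_t$ commutes with $\Phi$, it is a steady state. Proposition \ref{lyap} gives $m_s(\rho_\infty)\le R_0$. Applied to positive and negative parts, it also gives $\|T_t\sigma\|_{1,s}\le CR_0\|\sigma\|_{1,s}$. Iterating \eqref{contr} and splitting $\sigma$ into real and imaginary parts, we get
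\begin{equation}\label{decay}
\|T_t\sigma\|_{1,s}\le\kappa^{-1}\E^{-\kappa t}\|\sigma\|_{1,s}\qquad\text{if }\tr\sigma=0,
\end{equation}
with $\kappa$ of the stated form. This proves (iii). States with finite $m_s$ are dense among all states, and $T_t$ is a contraction on $\T$. So every state converges to $\rho_\infty$, which proves (ii).

For (iv), write $\rho_\infty'-\rho_\infty=(T_n'-T_n)\rho'_\infty+T_n(\rho_\infty'-\rho_\infty)$. By \eqref{diff} and \eqref{decay}, its trace norm is at most $C_K(n\e+\E^{-\kappa n})$. It remains to choose $n=\lceil\kappa^{-1}\log(2+1/\e)\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Write $\Theta=\lambda\Theta[V]$. Constants may now depend on $\lambda,V,m$. The operator $\Theta$ is skew-adjoint on $L^2$ and commutes with $x$ and $\nabla_\xi$. By Leibniz' rule it is bounded on $H^j$ for $j\le m$, and $[P,\Theta]$ maps $\h_{m-1}$ boundedly into $L^2$ for each polynomial $P(z)$ of degree $m$. In particular $\Theta$ is bounded on $\h_m$, with range in $\h_m^\perp$, cf.\ \cite[Proposition 5.1]{AGGMMS}. So $L-\Theta$ generates a mass preserving $C_0$-semigroup on $\h_m$, and the Schwartz space is a core. It agrees with $T_t$ on trace class data, since both are given by the same Dyson series in $L^2$.

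\emph{Step 1: a weighted energy estimate.} Fix $a\in(d/m,1)$ and a matrix $G>0$ with $GM+M^\top G\le-2aG$. Let $\nu=(z\cdot Gz)^m$ and $\mathcal N(w)^2=\int\nu|w|^2$. Integration by parts gives
\[
\re\int\nu\bar wLw\le\int\Big(d\nu+\frac12Mz\cdot\nabla\nu+\frac12\Delta\nu\Big)|w|^2\le-(am-d)\mathcal N(w)^2+C\|w\|^2_{\h_{m-1}} .
\]
The weight $\nu$ is a sum of squares of real polynomials of degree $m$. Hence $|\re\int\nu\bar w\,\Theta w|\le C\mathcal N(w)\|w\|_{\h_{m-1}}$. Since $\|w\|_{\h_{m-1}}\le\e\mathcal N(w)+C_\e\|w\|_{L^2}$, solutions satisfy
\begin{equation}\label{energy}
\mathcal N(w(t))^2\le\E^{-ct}\mathcal N(w_0)^2+C\int_0^t\E^{-c(t-u)}\|w(u)\|_{L^2}^2\,\D u .
\end{equation}

\emph{Step 2: the solution becomes trace class.} For $t\le1$, $\E^{tL}$ maps $H^j$ to $H^{j+1}$ with norm at most $Ct^{-1/2}$. Applying Duhamel's formula on $m$ successive intervals gives $\|w(1)\|_{H^m}\le C\|w_0\|_{L^2}$. Multiplication of $\rho$ by $Z_j$, on either side, acts on $w$ as $z_j$ plus a first order derivative. With the Hilbert-Schmidt norm $\|\cdot\|_2$ we therefore have
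\[
\|\Lambda^m\rho(1)\|_2+\|\rho(1)\Lambda^m\|_2\le C\big(\|w(1)\|_{\h_m}+\|w(1)\|_{H^m}\big)\le C\|w_0\|_{\h_m}.
\]
Since $m-\frac12>d$, the operator $\Lambda^{1/2-m}$ is Hilbert-Schmidt. Using Young's inequality in the Hermite basis, we conclude that
\[
\|\rho(1)\|_{1,1/2}\le\|\Lambda^{1/2-m}\|_2\,\|\Lambda^{m-1/4}\rho(1)\Lambda^{1/4}\|_2\le C\|w_0\|_{\h_m}.
\]

\emph{Step 3: conclusion.} Let $w_0\in\h_m^\perp$, so that $\tr\rho(1)=0$. By \eqref{decay} with $\alpha=0$ and $s=\frac12$,
\[
\|w(t)\|_{L^2}\le C\|\rho(t)\|_1\le C\E^{-\kappa t}\|w_0\|_{\h_m},\qquad t\ge1 .
\]
By \eqref{energy}, the semigroup decays exponentially on $\h_m^\perp$. Hence $L-\Theta$ is invertible there, and
\[
w_\infty=\mu+\big((L-\Theta)|_{\h_m^\perp}\big)^{-1}\Theta\mu
\]
is stationary. A distributional solution in $\h_m$ of the stationary equation is a constant mild solution, so $w_\infty$ is unique. It lies in $H^m$ by Step 2, and it is analytic in $\lambda$ by the Neumann series. The decay estimates follow by taking $w_0-w_\infty$ as initial datum. With $w_0=\mu$ they identify $w_\infty$ as the Wigner function of $\rho_\infty$.
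\end{proof}

For Theorem \ref{th3} we need the quantum L\'evy theorem \cite{CH,LDW}. If the characteristic functions of a sequence of states converge pointwise to a function that is continuous at $0$, then the states converge in trace norm to a state with that characteristic function.

Let $V$ be given by \eqref{lac}, and let $T^N_t$ be the semigroup of its $N$-th partial sum. Put
\[
f(r)=r+\sum_na_n^2\min\{1,k_nr\},\qquad\omega=(e_1,e_1)\in\R^{2d}.
\]
Note that $\omega_t=\E^{-t}\omega$, and that $\int_0^1f(r)\,\D r/r<\infty$ if and only if $\sum na_n^2<\infty$. Constants may now depend on the sequence $(a_n)$, but not on $N$.

\begin{proposition}\label{fourier}
\begin{itemize}
\item[(a)] $T_t^N$ converges strongly to a $C_0$-semigroup of channels $T_t$.
\item[(b)] For $\sigma\in\T$ and $|\zeta|\le1$, both $T_1$ and $T_1^N$ satisfy
\[
|\varphi_{T_1\sigma}(\zeta)-\E^{-Q_1(\zeta)}\varphi_\sigma(\zeta_1)|\le C\|\sigma\|_1f(|\zeta|).
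\]
\item[(c)] Let $\rho_\infty$ be a steady state of $T_t$ and $D(r)=1-\re\varphi_{\rho_\infty}(r\omega)$. Then, for small $r$,
\[
\int_0^rf(\tau)\frac{\D\tau}\tau\le2D(r)+Cf(r).
\]
\end{itemize}
\end{proposition}

The proof is given in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{th3}]
Assertion (i) is part (a) of the proposition, and the necessity in (ii) follows from part (c).

For the sufficiency, let $\sum na_n^2<\infty$. Let $\varphi^N$ be the characteristic function of the steady state $\rho^N$ of $T^N_t$, which exists by Theorem \ref{th1}. Part (b) gives $|\varphi^N(\zeta)-\varphi^N(\zeta_1)|\le Cf(|\zeta|)$ for $|\zeta|\le1$. Thus
\[
|1-\varphi^N(\zeta)|\le C\sum_{j\ge0}f(|\zeta_j|).
\]
The right side tends to $0$ as $\zeta\to0$, by \eqref{flow} and dominated convergence. The Weyl relations and Cauchy-Schwarz give
\[
|\varphi^N(\zeta+\zeta')-\varphi^N(\zeta)|\le|\zeta||\zeta'|+\big(2-2\re\varphi^N(\zeta')\big)^{1/2},
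\]
so the $\varphi^N$ are locally equicontinuous. By the Arzel\`a-Ascoli and L\'evy theorems, a subsequence of $\rho^N$ converges in $\T$. Its limit is a steady state, because the contractions $T_t^N$ converge strongly.

We turn to (iii). From $\jp p\jp{p+ke_1}\ge k/2$ we get $\|\cos(kx_1)\|_{\M^\alpha}\le Ck^{-\alpha}$. So (b) implies (a), with convergence of the partial sums in $\M^\alpha$, and then (c) follows from Theorem \ref{th1}. Next, take a unit vector $\psi$ with $\hat\psi$ smooth and supported in the unit ball. Then $\jp{\E^{\I k_nx_1}\psi,V\psi}=\frac12a_nk_n$. Hence (a) implies $|a_n|\le Ck_n^{\alpha-1}$, which is (b).

Finally assume (c). The limit $\rho_\infty$ is a steady state, and $\sigma_t=T_t\rho_\mu-\rho_\infty$ satisfies $\|\sigma_t\|_1\le C\E^{-\kappa t}$ with some $\kappa\in(0,1]$. Put $f_j=f(\E^{-j})\ge\E^{-j}$. By Proposition \ref{fourier}(b), for $1\le j<n$,
\[
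|\varphi_{\sigma_{n-j-1}}(\E^{-j-1}\omega)|\le\E^{Q_1(\E^{-j}\omega)}\Big(|\varphi_{\sigma_{n-j}}(\E^{-j}\omega)|+C\E^{-\kappa(n-j)}f_j\Big).
\]
The product of the exponential factors is bounded, and $\re\varphi_{\sigma_0}(r\omega)=D(r)+O(r^2)$. Iterating, we find $D(\E^{-n})\le C\sum_{j=1}^n\E^{-\kappa(n-j)}f_j$. Proposition \ref{fourier}(c) now shows that $\sum f_j<\infty$ and
\[
\sum_{j\ge n}f_j\le C\sum_{j=1}^n\E^{-\kappa(n-j)}f_j,\qquad n\ge1 .
\]
Multiply by $b_n=\min\{\E^{\nu n},R\}$, with $0<\nu\le\kappa/2$ and $R\ge1$, and sum over $n$. We have $b_n\le\E^{\nu(n-j)}b_j$ for $n\ge j$. This also gives $\sum_{n=1}^jb_n\ge b_j/(2\nu)$ for $j\ge1/\nu$. Therefore
\[
\frac1{2\nu}\sum_{j\ge1/\nu}b_jf_j\le C\sum_{j\ge1}b_jf_j<\infty,
\]
with $C$ independent of $\nu$ and $R$. Choosing $\nu$ small and letting $R\to\infty$, we obtain $\sum\E^{\nu j}f_j<\infty$. Since $a_n^2\le f_n$, this proves (b).
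\end{proof}

\appendix

\section{Proof of Proposition \ref{fourier}}\label{app}

Let $\mathbf e=(e_1,0)\in\R^{2d}$, and write $\eta(\zeta)$ for the first component of $\eta$ in $\zeta=(k,\eta)$. The Weyl relations give
\[
\I[\cos(k_nq_1),E_\zeta]=\sin(k_n\eta(\zeta)/2)\,(E_{\zeta+k_n\mathbf e}-E_{\zeta-k_n\mathbf e}).
\]
Hence $\varphi(t)=\varphi_{T^N_t\sigma}$ satisfies
\begin{equation}\label{mild}
\varphi(t,\zeta)=\E^{-Q_t(\zeta)}\varphi(0,\zeta_t)+\int_0^t\E^{-Q_u(\zeta)}\big(S\varphi(t-u)\big)(\zeta_u)\,\D u,
\end{equation}
where
\[
(S\varphi)(\zeta)=\sum_na_nk_n\sin(k_n\eta(\zeta)/2)\big(\varphi(\zeta+k_n\mathbf e)-\varphi(\zeta-k_n\mathbf e)\big)
\]
and the sum is over $n\le N$. By \eqref{flow}, $\E^{-Q_u(\zeta)}\le C\E^{-cu\jp\zeta^2}$ for $u\le1$.

\medskip
\emph{Step 1: proof of (a).} Let $\|\varphi\|_\flat=\sup_\zeta\jp\zeta|\varphi(\zeta)|$. Since $k_n\le2\jp\zeta\jp{\zeta\pm k_n\mathbf e}$, we have for each $n_0$
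\begin{equation}\label{Sbound}
|S\varphi(\zeta)|\le\Big(4\jp\zeta\sum_{n>n_0}|a_n|+2\sum_{n\le n_0}|a_n|k_n\Big)\|\varphi\|_\flat .
\end{equation}
Splitting the integral at $t/2$ shows that
\[
\int_0^t\jp\zeta^j\E^{-cu\jp\zeta^2}(t-u)^{-1/2}\,\D u\le Ct^{(1-j)/2},\qquad j=1,2 .
\]
So in the norm $\sup_{0<t\le t_1}t^{1/2}\|\varphi(t)\|_\flat$, the integral operator in \eqref{mild} is bounded by
\[
C\sum_{n>n_0}|a_n|+Ct_1^{1/2}\sum_{n\le n_0}|a_n|k_n .
\]
We choose $n_0$, and then $t_1\le1$, so that this is at most $\frac12$. The first term in \eqref{mild} has norm at most $C\|\sigma\|_1$. The norm of $\varphi$ is finite, since $S\varphi$ is bounded for finite $N$. Using the semigroup law for $t>t_1$, we obtain
\begin{equation}\label{flat}
\|\varphi(t)\|_\flat\le C\max\{1,t^{-1/2}\}\|\sigma\|_1 .
\end{equation}
The same argument shows that the solutions for $N<N'$ differ in this norm by at most $C\|\sigma\|_1\sum_{n>N}|a_n|$. So they converge uniformly in $\zeta$ for each $t\le t_1$.

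By L\'evy's theorem, $T_t^N$ converges strongly for $t\le t_1$, and hence for all $t$. The limit is a semigroup of channels. It satisfies \eqref{flat}, and \eqref{mild} with the full sum. By \eqref{Sbound}, the integral in \eqref{mild} is $O(\jp\zeta t^{1/2})$ as $t\to0$. Strong continuity follows, again from L\'evy's theorem.

\medskip
\emph{Step 2: isolating one mode.} Let $|\zeta|\le1$ and $\zeta^\pm=\zeta\pm k_n\mathbf e$. For $u\le\frac1{12}$, the bound $\|M\|\le3$ gives
\[
|\zeta_u^\pm\mp k_n\mathbf e|\le1+3uk_n\le k_n/2 .
\]
In the sum $(S\varphi)(\zeta^\pm_u)$, every argument of $\varphi$ in the $j$-th term therefore has modulus at least $k_j/2$. The only exception is $\zeta_u^\pm\mp k_n\mathbf e$. Hence
\begin{equation}\label{mode}
(S\varphi)(\zeta_u^\pm)=\mp a_nk_n\sin\big(k_n\eta(\zeta_u^\pm)/2\big)\,\varphi(\zeta_u^\pm\mp k_n\mathbf e)+O(\|\varphi\|_\flat),
\end{equation}
uniformly in $n$. Also $Q_u(\zeta^\pm)\ge cuk_n^2$.

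\medskip
\emph{Step 3: proof of (b).} For $t\le1$, apply \eqref{mild} at $\zeta^\pm$ on the time interval $[\frac{11}{12}t,t]$. By \eqref{mode}, \eqref{flat} and $|\varphi|\le\|\sigma\|_1$,
\[
\sup_{|\zeta|\le1}|\varphi(t,\zeta^\pm)|\le C\|\sigma\|_1\big(\E^{-ctk_n^2}+|a_n|k_n^{-1}+t^{-1/2}k_n^{-2}\big).
\]
The integral of the bracket over $0<t<1$ is at most $C(|a_n|k_n^{-1}+k_n^{-2})$. So at $t=1$ the integral in \eqref{mild} is bounded by
\[
C\|\sigma\|_1\sum_n\big(a_n^2+|a_n|k_n^{-1}\big)\min\{1,k_n|\zeta|\}\le C\|\sigma\|_1f(|\zeta|).
\]

\medskip
\emph{Step 4: proof of (c).} Now $\varphi=\varphi_{\rho_\infty}$ is independent of $t$. It is continuous, $\varphi(0)=1$, and $\|\varphi\|_\flat<\infty$ by \eqref{flat}. Take $\zeta=r\omega$ in Step 2, so that $\eta(\zeta_u^\pm)=\E^{-u}(r\pm k_nu)$. Use \eqref{mild} with $t=\frac1{12}$, insert \eqref{mode}, and substitute $u=vk_n^{-2}$. For fixed $v$, as $n\to\infty$ and $r\to0$,
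\[
Q_u(\zeta^\pm)\to v,\qquad\zeta_u^\pm\mp k_n\mathbf e\to0,\qquad k_n\eta(\zeta_u^\pm)-(k_nr\pm v)\to0 .
\]
The integrand is dominated by $\E^{-cv}$. Hence, in this joint limit,
\[
k_n\varphi(\zeta^\pm)=\mp a_n\Big(\int_0^\infty\E^{-v}\sin\frac{k_nr\pm v}2\,\D v+o(1)\Big)+O(k_n^{-1}).
\]
Since $\int_0^\infty\E^{-v}\cos(v/2)\,\D v=\frac45$, we obtain
\[
k_n\big(\varphi(\zeta^+)-\varphi(\zeta^-)\big)=-a_n\Big(\frac85\sin\frac{k_nr}2+o(1)\Big)+O(k_n^{-1}).
\]
We insert this into $S\varphi$. The terms $O(k_n^{-1})$ contribute $O(r)$ in total, and so does any fixed finite set of modes. So for small $r$,
\begin{equation}\label{lower}
-\re(S\varphi)(r\omega)\ge\sum_na_n^2\Big(\frac45(1-\cos k_nr)-\frac3{10}\min\{1,k_nr\}\Big)-Cr .
\end{equation}

Next, $Q_u(r\omega)=r^2(1-\E^{-2u})$. Thus \eqref{mild} reads, for $0<r'<r$,
\[
\E^{r^2}\varphi(r\omega)-\E^{r'^2}\varphi(r'\omega)=\int_{r'}^r\E^{\tau^2}(S\varphi)(\tau\omega)\frac{\D\tau}\tau .
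\]
As $S\varphi$ is locally bounded and $D(r')\ge0$, this implies
\[
D(r)\ge-\int_{r'}^r\re(S\varphi)(\tau\omega)\frac{\D\tau}\tau-Cr^2 .
\]
Finally, by considering $k\tau\le1$ and $k\tau\ge1$ separately, one checks that
\[
\Big|\int_{r'}^r\big(1-\cos k\tau-\min\{1,k\tau\}\big)\frac{\D\tau}\tau\Big|\le C\min\{1,kr\}
\]
uniformly in $k>0$ and $r'$. With \eqref{lower} and $\frac45-\frac3{10}=\frac12$, we arrive at
\[
D(r)\ge\frac12\int_{r'}^rf(\tau)\frac{\D\tau}\tau-Cf(r).
\]
Letting $r'\to0$ completes the proof. \hfill$\Box$

\end{document}
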